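\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{questionx}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\f}{\bm{f}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathtt{T}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\lcm}{lcm}

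\title{Universality of cohomological support varieties for monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomological support varieties of rings defined by at most six monomials form a short known list. We determine, up to a monomial substitution, what occurs when the number of monomials is unrestricted. A nonempty closed subvariety of $(\PP^1)^m$ pulls back to the support variety of a monomial ideal if and only if it is defined over the prime field. In particular, support varieties of monomial ideals represent every stable birational class defined over the prime field, and they can depend on the characteristic. We also realize every union of coordinate subspaces up to an affine factor. These results answer two questions of Fagerstrom, Faur, Katz, Mohana Sundaram, Stern and Watson.
\end{abstract}

\maketitle

\section*{Introduction}

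Support varieties entered commutative algebra with Avramov's work on complete intersections \cite{Av}. We use the version for arbitrary local rings due to Pollitz \cite{Po}. Let $R=Q/I$ be a minimal regular presentation with residue field $k$, let $\f=f_1,\dots,f_n$ minimally generate $I$, and let $E$ be the Koszul complex on $\f$. Then $\operatorname{Ext}_E(R,k)$ is a finitely generated graded module over the ring of cohomological operators $k[\chi_1,\dots,\chi_n]$. Its support is a cone $\V_{\f}=\V_R(R)$ in $\A^n$, the \emph{cohomological support variety} of $R$. We identify varieties with their points over an algebraic closure of $k$.

Over a complete intersection, every cone is the support variety of a module \cite{Be,AI}. The variety of the ring itself is much less well understood, even in the following case.

\begin{questionx}
Which varieties occur as $\V_{\f}$ when $\f$ consists of monomials?
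\end{questionx}

Briggs, Grifo and Pollitz \cite{BGP} answered this for $n\le5$, and found by computer that the edge ideal of a hexagon has a cubic hypersurface as its variety. Gintz \cite{Gi} proved this by hand and gave a computer-assisted classification for equigenerated ideals with six generators over $\mathbb Q$. Fagerstrom, Faur, Katz, Mohana Sundaram, Stern and Watson \cite[Theorem A]{FFK} then settled $n=6$ over every field. Besides coordinate subspaces, their list consists of
\begin{gather*}
V(\chi_1,\chi_4\chi_6),\qquad V(\chi_4\chi_6),\qquad V(\chi_4\chi_6,\chi_5\chi_6),\\
V(\chi_2\chi_4\chi_6),\qquad V(\chi_1\chi_3\chi_5+\chi_2\chi_4\chi_6).
\end{gather*}
They also showed that cycles of length $2$ modulo $4$ give binomial hypersurfaces, and asked whether all other monomial ideals give unions of coordinate subspaces \cite[Question 6.2]{FFK}.

We remove the bound on $n$. Let $m,\rho\ge1$ and $n\ge6m\rho$. Divide $6m\rho$ of the variables $\chi_i$ into $2m$ disjoint sets of size $3\rho$, and let $P_1,P_1',\dots,P_m,P_m'$ be the products of these sets. They define a map
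\[
\mu_\rho=(P_1,P_1',\dots,P_m,P_m')\colon\A^n\longrightarrow(\A^2)^m .
\]
For a closed subset $X\subseteq(\PP^1)^m$, let $\widehat X\subseteq(\A^2)^m$ be its multicone, the union of the subspaces $\ell_1\times\dots\times\ell_m$ with $(\ell_1,\dots,\ell_m)\in X$. Recall that the \emph{GCD graph} of $\f$ joins two generators when they have a common factor.

\begin{introthm}\label{A}
For a nonempty closed subvariety $X\subseteq(\PP^1)^m$, the following are equivalent.
\begin{enumerate}
\item $X$ is defined over the prime field of $k$.
\item $\V_{\f}=\mu_\rho^{-1}(\widehat X)$ for some $\rho$ and some list of monomials $\f$.
\item For every sufficiently large $\rho$ there is a list $\f$ of square-free monomials, with connected GCD graph, such that $\V_{\f}=\mu_\rho^{-1}(\widehat X)$.
\end{enumerate}
The list in \textup{(3)} depends only on $\rho$ and on a choice of integer equations for $X$, not on $k$.
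\end{introthm}

These are equalities: no additional components appear. For instance, the curve $y^2=x^3+1$ shows that the hypersurface $P_2^2P_1'^3=(P_1^3+P_1'^3)P_2'^2$ is a support variety when $\rho$ is large. The last two varieties in the list above have the form $\mu_1^{-1}(\widehat X)$ with $X$ a point of $\PP^1$. Theorem \ref{A} answers \cite[Question 6.2]{FFK} in the negative, and gives a form of Murphy's law in the spirit of \cite{Va}.

\begin{introcor}\label{B}
\leavevmode
\begin{enumerate}
\item Every nonempty closed subvariety of $\A^m$ defined over the prime field is obtained from the support variety of a monomial ideal by setting all but $m$ coordinates equal to $1$.
\item Every irreducible variety defined over the prime field is stably birational to an irreducible support variety of a monomial ideal.
\item For every integer $N\ge1$ there is a list of monomials $\f$ such that $\V_{\f}=\A^n$ if and only if $N=0$ in $k$.
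\end{enumerate}
\end{introcor}

The substitution in Theorem \ref{A} cannot be dropped, and cubic monomials are the smallest that can replace the coordinates of $\PP^1$; see Proposition \ref{sharp}. For unions of coordinate subspaces, no substitution is needed.

\begin{introthm}\label{C}
If $X$ is a union of $p\ge1$ nonzero coordinate subspaces of $\A^m$, then $X\times\A^{p(p+1)/2}$ is the support variety of a square-free monomial ideal.
\end{introthm}

The case $m=3$, $p=2$ produces the first three varieties in the list above. The construction extends the double brooms of \cite[Theorem 4.3]{FFK}, and it also refutes both inequalities proposed in \cite[Question 6.3]{FFK}. Our ideals have many generators, and we do not obtain the finite list of varieties for any particular $n\ge7$.

The proof of Theorem \ref{A} borrows two ideas. Cutting out a variety by iterated mapping cones comes from \cite{Be,AI}. Encoding integer polynomials in the attaching maps of a cell complex comes from the realization of cohomology jump loci by Wang \cite{Wa}, who credits the construction to Simpson. The main work here is to replace the resulting complex of modules by a single monomial ring without enlarging its support.

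Section \ref{prelim} collects tests for finite projective dimension over a hypersurface. Section \ref{cells} attaches complexes of Stanley--Reisner rings to cell complexes, and Section \ref{hexagon} computes the monodromy of a zigzag of modules over the hexagon. Theorem \ref{A} and Corollary \ref{B} are proved in Section \ref{main}, and Theorem \ref{C} in Section \ref{families}.

\section{Preliminaries}\label{prelim}

Let $\f=f_1,\dots,f_n$ be the minimal generators of a monomial ideal. Put $f_a=\sum a_if_i$ for $a\in\A^n$, and $f_\sigma=\lcm(f_i:i\in\sigma)$. We use two known descriptions of the closed set $\V_{\f}$.

First, $0\in\V_{\f}$, and a point $a\neq0$ lies in $\V_{\f}$ if and only if $R$ has infinite projective dimension over the local hypersurface defined by $f_a$; see \cite[Theorem 5.2.4]{Po} and \cite[Section 2]{BGP}.

Second, $a\notin\V_{\f}$ if and only if the kernel and image of the \emph{Taylor matrix} $\T(a)$ agree \cite[Section 1]{FFK}. This square-zero operator acts on a basis $\{v_\sigma\}_{\sigma\subseteq\{1,\dots,n\}}$ by
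\[
\T(a)v_\sigma=\sum_{\substack{i\notin\sigma\\ \gcd(f_i,f_\sigma)=1}}\epsilon(\sigma,i)\,a_i\,v_{\sigma\cup i}+\sum_{\substack{i\in\sigma\\ f_{\sigma\smallsetminus i}=f_\sigma}}\epsilon(\sigma,i)\,v_{\sigma\smallsetminus i},\qquad \epsilon(\sigma,i)=(-1)^{\#\{j\in\sigma\,:\,j<i\}}.
\]
Thus $\V_{\f}$ is defined over the prime field, and depends only on $k$ and the exponents of $\f$.

We therefore assume from now on that $k$ is algebraically closed and that $Q=k[x_1,\dots,x_r]$, with homogeneous maximal ideal $\m$. Modules are graded and finitely generated, complexes of modules are bounded, and tensor products are over $k$.

\begin{definition}
Let $g=\sum x_ig_i\in\m^2$, and let $N$ be a module annihilated by $g$. Let $\Phi_g(N)$ be the $\mathbb Z/2$-graded complex
\[
N\otimes\Lambda(\theta_1,\dots,\theta_r),\qquad\delta=\sum_i(x_i\partial_i+g_i\theta_i),
\]
where $\partial_i$ is contraction against $\theta_i$. For a complex of such modules, take the total complex. We call $N$ \emph{$g$-perfect} if $\Phi_g(N)$ is acyclic.
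\end{definition}

Two choices of the $g_i$ differ by Koszul relations, and each such relation conjugates $\delta$ by an operator $1+c\theta_i\theta_j$. So the choice does not matter. For $g\ne0$, the complex $\Phi_g(N)$ is the periodic part of the tensor product over $Q/(g)$ of $N$ with Tate's resolution of $k$ \cite{Ta}. Hence a module is $g$-perfect exactly when it has finite projective dimension over $Q/(g)$ at $\m$. For $g=0$ we get the Koszul complex, so no nonzero module is $0$-perfect. Consequently
\[
\V_{\f}=\{a\in\A^n: R\text{ is not }f_a\text{-perfect}\}.
\]

\begin{lemma}\label{rules}
\leavevmode
\begin{enumerate}
\item Being $g$-perfect is invariant under quasi-isomorphism. If two terms of a short exact sequence are $g$-perfect, so is the third. A complex of $g$-perfect modules is $g$-perfect.
\item If $g-g'\in\m\ann N$, then $N$ is $g$-perfect if and only if it is $g'$-perfect.
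\item If $(N,g)$ and $(N',g')$ are defined on disjoint sets of variables, then $N\otimes N'$ is $(g+g')$-perfect if and only if $N$ is $g$-perfect or $N'$ is $g'$-perfect.
\item Let $N=k[x,y]/(xy)\otimes N'$. Suppose $g\equiv cxy+g'$ modulo $\m\ann N$, where $c\in k^\times$ and $g'$ does not involve $x$ or $y$. Then $N$ is $g$-perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Phi_g$ is exact, which gives (1). In (2) one can choose $g_i\equiv g_i'$ modulo $\ann N$, and then the two complexes coincide. Part (3) is the K\"unneth formula. Part (4) follows from (2) and (3), since $k[x,y]/(xy)$ is free over the hypersurface defined by $cxy$.
\end{proof}

The next lemma passes from cyclic modules to rings.

\begin{lemma}\label{union}
Let $I=(\f)$, and let $J_1,\dots,J_p$ be proper monomial ideals containing $I$. In $Q[u_1,\dots,u_p]$ put
\[
I'=I+u_1J_1+\dots+u_pJ_p+(u_lu_{l'}:l\ne l').
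\]
List the minimal generators of $I'$ as $\f'$, beginning with $\f$. For a point $(a,c)$ with $a\in\A^n$, any two of the following conditions imply the third:
\[
(a,c)\notin\V_{\f'};\qquad a\notin\V_{\f};\qquad\text{every $Q/J_l$ is $f_a$-perfect.}
\]
\end{lemma}

\begin{proof}
There is an exact sequence
\[
0\to\bigoplus_lu_l\,(Q/J_l)[u_l]\to Q[u]/I'\to Q/I\to0 .
\]
Let $N$ be $Q/I$ or one of the summands on the left. Each generator in $\f'$ that is not in $\f$ is a variable times an element of $\ann N$. By Lemma \ref{rules}(2) we may replace $f'_{(a,c)}$ by $f_a$ when testing $N$, and by Lemma \ref{rules}(3) we may then discard the variables $u_l$. Now apply Lemma \ref{rules}(1).
\end{proof}

\section{Computing with Labelled Cell Complexes}\label{cells}

For a simplicial complex $\Delta$ whose faces are sets of variables, $k[\Delta]$ denotes its Stanley--Reisner ring, viewed as a quotient of $Q$. Fix a finite poset $\cP$.

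\begin{definition}
A \emph{labelled complex} is a finite pointed CW complex $Z$ together with a label $\pi(c)\in\cP$ for each cell $c$ other than the base point $*$. We require that for each down-set $D\subseteq\cP$, the base point and the cells with label in $D$ form a subcomplex $Z_D$. A \emph{map} of labelled complexes is a pointed cellular map carrying $Z_D$ into $Z'_D$ for all $D$.

A \emph{coefficient system} is a family of rings $R_p=k[\Delta_p]$, for $p\in\cP$, with $\Delta_p\supseteq\Delta_{p'}$ whenever $p\le p'$. It determines a complex of $Q$-modules
\[
M(Z)=\bigoplus_{c\ne *}R_{\pi(c)},
\]
whose differential is the cellular coboundary combined with the surjections $R_p\to R_{p'}$.
\end{definition}

In the multidegree of a monomial $w$, the complex $M(Z)$ is $C^*(Z_D,*;k)$, where $D=\{p:w\neq0\text{ in }R_p\}$. So a map of labelled complexes that is a homotopy equivalence on every $Z_D$ induces a quasi-isomorphism. Reduced suspensions and mapping cones inherit labels. A smash product is labelled by the product poset, and $M(Z\wedge Z')=M(Z)\otimes M(Z')$ when the coefficients are on disjoint sets of variables.

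Let $K_0\subseteq K$ be finite simplicial complexes, with $\emptyset\in K_0$, and let $\pi$ be an order-preserving map from the nonempty faces of $K$ to $\cP$. We define $M(K,K_0)=\bigoplus_{G\in K\smallsetminus K_0}R_{\pi(G)}$ in the same way.

\begin{lemma}\label{triangulate}
For each labelled complex $Z$ there is a pair $(K,K_0)$ as above such that $M(Z)$ and $M(K,K_0)$ are joined by quasi-isomorphisms, for every field and every coefficient system.
\end{lemma}

\begin{proof}
We first construct a labelled simplicial complex $K'$ and a map $\phi\colon K'\to Z$ that restricts to homotopy equivalences $K'_D\to Z_D$. We follow the proof of \cite[Theorem 2C.5]{Ha}, inducting on the number of cells. Let $c\ne *$ be a cell of maximal dimension, with label $p$, and suppose $\phi\colon K^-\to Z^-=Z\smallsetminus c$ has been constructed. If $c$ is a point, add a vertex. Otherwise its attaching map is homotopic within $Z^-_{\le p}$ to $\phi\psi$, where $\psi$ is a simplicial map from a triangulated sphere to $K^-_{\le p}$. Attach a simplicial mapping cone of $\psi$ and give the new simplices the label $p$. Extend $\phi$ using the homotopy and the characteristic map of $c$, and make the extension cellular within $Z_{\le p}$. If $p\in D$, then $K'_D$ and $Z_D$ arise from homotopy equivalent spaces by attaching corresponding cells. If $p\notin D$, nothing changes. This completes the induction.

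Now replace $K'$ by its barycentric subdivision, labelling each chain of simplices by the label of its largest member. Let $K$ be the deletion of the vertex $*$ and let $K_0$ be its link. Then $M(K,K_0)$ is a subcomplex of $M(K')$. The quotient is acyclic, because each nonempty $G\in K_0$ has the same label as $G\cup\{*\}$.
\end{proof}

\section{A Zigzag of Modules over the Hexagon}\label{hexagon}

A \emph{hexagon} is a set of six variables $x_i$ indexed by $\mathbb Z/6$. We associate to it the ring $A=k[x_0,\dots,x_5]/(x_ix_{i+1}:i\in\mathbb Z/6)$ and the quadric
\[
q_a=\sum_ia_ix_ix_{i+1}=x_0(a_0x_1+a_5x_5)+x_2(a_1x_1+a_2x_3)+x_4(a_3x_3+a_4x_5).
\]
For a complex $N$ of $A$-modules, let $\Psi(N)$ be $N\otimes\Lambda(\theta_0,\theta_2,\theta_4)$, where the differential of $N$ is combined with
\begin{gather*}
\delta=x_0\partial_0+x_2\partial_2+x_4\partial_4+x_1\gamma_1+x_3\gamma_3+x_5\gamma_5,\\
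\gamma_1=a_0\theta_0+a_1\theta_2,\qquad\gamma_3=a_2\theta_2+a_3\theta_4,\qquad\gamma_5=a_5\theta_0+a_4\theta_4 .
\end{gather*}
Write $\mathcal H(N)$ for its homology. For several disjoint hexagons, $q_a$ denotes the sum of their quadrics, and $\Psi$ is defined with three exterior variables for each hexagon. Both $\Psi$ and $\mathcal H$ commute with tensor products over disjoint sets of hexagons.

Grade $\Psi(N)$ by the sum of the internal and cohomological degrees of $N$. It is then a cochain complex that is bounded below and finite-dimensional in each degree.

\begin{lemma}\label{psi}
The complex $N$ is $q_a$-perfect if and only if $\mathcal H(N)=0$.
\end{lemma}

\begin{proof}
The complex $\Phi_{q_a}(N)$ is obtained from $\Psi(N)$ by successively taking cones of multiplication by the odd-indexed variables. These maps raise degree by one, so none of them surjects onto the lowest nonzero homology group. Hence each cone is acyclic if and only if the previous complex is.
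\end{proof}

We need three simplicial complexes on a hexagon, listed by their facets:
\[
\Pi=\langle02,\,03,\,35\rangle,\qquad\Omega=\langle02,\,03,\,35,\,1,\,4\rangle,\qquad\Theta=\langle02,\,03,\,35,\,25\rangle .
\]
Put $E_i=k[x_i,x_{i+1}]/(x_ix_{i+1})$ and $\fb=(x_1,x_4)$. Then
\begin{equation}\label{theta}
k[\Theta]=A/\fb=E_2\otimes E_5 .
\end{equation}
The only face of $\Theta$ outside $\Pi$ is $25$, and it is not a face of $\Omega$.

Let $W=k[\Omega]$. Consider its ideals $\fa_1=(x_5)$, $\fa_2=(x_0,x_3)$ and $\fa_3=(x_2)$, and its quotients
\[
C_0=W/(x_1,x_4)=k[\Pi],\qquad C_1=W/(x_0,x_1,x_2),\qquad C_2=W/(x_3,x_4,x_5).
\]
The natural maps form a closed zigzag
\begin{equation}\label{zigzag}
C_0\longleftarrow\fa_1\longrightarrow C_1\longleftarrow\fa_2\longrightarrow C_2\longleftarrow\fa_3\longrightarrow C_0 .
\end{equation}

\begin{lemma}\label{monodromy}
Put $P=a_1a_3a_5$ and $P'=a_0a_2a_4$.
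\begin{enumerate}
\item If $P'\ne0$, the leftward maps in \eqref{zigzag} induce isomorphisms on $\mathcal H$. Transport from left to right is an endomorphism of $\mathcal H(C_0)\ne0$ whose only eigenvalue is $P/P'$.
\item If $P\ne0$, the rightward maps induce isomorphisms on $\mathcal H$. Transport from right to left is an endomorphism of $\mathcal H(C_0)\neq0$ whose only eigenvalue is $P'/P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The six maps have the following kernels and cokernels. Variables that are not shown act as zero.
\[
\begin{array}{c|c|c||c|c|c}
\text{leftward}&\text{kernel}&\text{cokernel}&\text{rightward}&\text{kernel}&\text{cokernel}\\\hline
\fa_1\to C_0&0&E_2\otimes k[x_0]&\fa_1\to C_1&0&E_3\\
\fa_2\to C_1&E_2\otimes x_0k[x_0]&E_4&\fa_2\to C_2&E_5\otimes x_3k[x_3]&E_1\\
\fa_3\to C_2&0&E_0&\fa_3\to C_0&0&E_5\otimes k[x_3]
\end{array}
\]
An entry containing $E_i$ is annihilated by $x_{i-1}$ and $x_{i+2}$. By Lemma \ref{rules}(4) it is $q_a$-perfect when $a_i\ne0$. This proves the assertions about isomorphisms.

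For $\lambda\in\Lambda(\theta_4)$ put $\omega=\gamma_5\gamma_3\lambda$ and
\[
z_1=x_5\omega,\qquad z_2=a_5x_0\lambda-x_3\omega,\qquad z_3=x_2\lambda .
\]
Then $z_i$ is a cycle in $\Psi(\fa_i)$. For $z_2$, note that $\fa_2$ embeds in $C_0$, and that $z_2=\delta(\gamma_5\lambda)$ in $\Psi(C_0)$. Since $\gamma_3\omega=\gamma_5\omega=0$, direct calculation gives
\begin{equation}\label{relations}
\begin{aligned}
\delta(\gamma_3\lambda)&=a_2z_3+z_1&&\text{in }\Psi(C_0),\\
\delta(\partial_4\omega)&=a_4z_1-a_3z_2&&\text{in }\Psi(C_1),\\
\delta(a_5\gamma_1\lambda)&=a_0z_2+a_1a_5z_3&&\text{in }\Psi(C_2).
\end{aligned}
\end{equation}
We have $\fa_3=x_2k[x_0,x_2]$, so $\Psi(\fa_3)$ is a Koszul complex tensored with $\Lambda(\theta_4)$. Thus $\mathcal H(\fa_3)$ has dimension two, with basis the classes $z_3$ for $\lambda=1$ and $\lambda=\theta_4$.

Suppose $P\ne0$. Then $\mathcal H(C_0)\cong\mathcal H(\fa_3)$, and by \eqref{relations} transport from right to left is
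\[
z_3\mapsto-\frac{a_0}{a_1a_5}z_2\mapsto-\frac{a_0a_4}{a_1a_3a_5}z_1\mapsto\frac{P'}{P}z_3 .
\]

Suppose $P'\ne0$. Then $\gamma_3$ and $\gamma_5$ are linearly independent. Since $\fa_1=x_5k[x_3,x_5]$, the complex $\Psi(\fa_1)$ is again a Koszul complex tensored with a two-dimensional space. So $\mathcal H(C_0)\cong\mathcal H(\fa_1)$ has dimension two. Write transport from left to right as $\beta\alpha$, with $\alpha\colon\mathcal H(C_0)\to\mathcal H(\fa_3)$ and $\beta\colon\mathcal H(\fa_3)\to\mathcal H(C_0)$. By \eqref{relations}, the map $\alpha\beta$ is
\[
z_3\mapsto-\frac1{a_2}z_1\mapsto-\frac{a_3}{a_2a_4}z_2\mapsto\frac P{P'}z_3 .
\]
As $\alpha$ and $\beta$ are square matrices, $\beta\alpha$ has the same characteristic polynomial as $\alpha\beta$.
\end{proof}

\section{Support Varieties with Any Number of Generators}\label{main}

The substance of Theorem \ref{A} is the following statement.

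\begin{theorem}\label{realize}
Let $F_1,\dots,F_b\in\mathbb Z[t_1,t_1',\dots,t_m,t_m']$ be homogeneous of degree $d\ge1$ in each pair $(t_j,t_j')$. For every sufficiently large $\rho$ there is a list $\f$ of square-free monomials, with connected GCD graph, that has the following property. Over every $k$ for which $X=V(F_1,\dots,F_b)\subseteq(\PP^1)^m$ is nonempty, $\V_{\f}=\mu_\rho^{-1}(\widehat X)$.
\end{theorem}

We first construct a complex of modules with the desired support, then replace it by a cyclic module, and finally by a ring.

Let $Q$ be the polynomial ring on $m\rho$ disjoint hexagons. We divide them into $m$ \emph{blocks} of $\rho$ hexagons, and each block into two \emph{halves} of sizes $\lfloor\rho/2\rfloor$ and $\lceil\rho/2\rceil$. A subscript $h$ refers to the copy of an object on the hexagon $h$. Let $a=(a_{h,i})\in\A^{6m\rho}$, and put
\[
P_j=\prod_{h\text{ in block }j}a_{h,1}a_{h,3}a_{h,5},\qquad P_j'=\prod_{h\text{ in block }j}a_{h,0}a_{h,2}a_{h,4}.
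\]
These are the components of $\mu=\mu_\rho$. Call block $j$ \emph{stable} at $a$ if $(P_j,P_j')\ne(0,0)$.

\subsection*{A complex with prescribed support}
Let $L$ be the pointed graph with vertices $*,v_0,v_1,\dots$, an edge $r_i$ from $v_i$ to $v_{i+1}$ for each $i\ge0$, and an edge $s_i$ from $*$ to $v_i$ whenever $7\nmid i$. Label each cell other than $*$ by its name, with the index read modulo $7$. The labels form a poset $\cP_1$, in which each vertex lies below the edges that meet it.

For one block, write $N^{(1)}$ and $N^{(2)}$ for the tensor products of copies of $N$ over the first and second halves. Define a coefficient system on $\cP_1$ as follows. The labels $v_0,r_0,r_3,r_6$ receive $C_0^{(1)}\otimes C_0^{(2)}$, and
\begin{align*}
R_{v_i}&=W^{(1)}\otimes C_0^{(2)},&R_{v_{i+3}}&=C_0^{(1)}\otimes W^{(2)}&&(i=1,2,3),\\
R_{s_i}&=(W^{(1)}/\fa_i^{(1)})\otimes C_0^{(2)},&R_{s_{i+3}}&=C_0^{(1)}\otimes(W^{(2)}/\fa_i^{(2)})&&(i=1,2,3),\\
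R_{r_i}&=C_i^{(1)}\otimes C_0^{(2)},&R_{r_{i+3}}&=C_0^{(1)}\otimes C_i^{(2)}&&(i=1,2).
\end{align*}
We say that the first half \emph{moves} at the labels in the left column, and that the second half moves at those in the right column. A half that does not move \emph{rests}, and so do its hexagons.

For all blocks together, use the poset $\cP=\cP_1^m$ and the tensor products $R_p=k[\Delta_p]$ of these rings. The following properties are immediate.
\begin{enumerate}
\item[(R1)] At each $p\in\cP$, some half of each block rests. A half that rests at $p$ also rests at every $p'\ge p$.
\item[(R2)] The complex $\Delta_p$ lies in the join of the $\Omega_h$. If $h$ rests at $p$, then $\Pi_h$ is a join factor of $\Delta_p$.
\end{enumerate}

Let $L^{[e]}$ be the subgraph of $L$ on $*,v_0,\dots,v_{7e}$. There are two commuting maps $L^{[e]}\to L^{[e+1]}$: translation by $7$, which we call $t$, and the inclusion, which we call $t'$. Let $Z_0^{[e]}$ be the smash product of $m$ copies of $L^{[e]}$. Each monomial $w$ of degree $e'$ in every pair $(t_j,t'_j)$ gives maps of labelled complexes $T_w\colon Z_0^{[e]}\to Z_0^{[e+e']}$, and $T_wT_{w'}=T_{ww'}$.

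Suppose that a family $Z_{l-1}^{[e]}$ with such maps has been constructed. Write $F_l=\pm w_1\pm w_2\pm\cdots$ as a signed sum of monomials, allowing repetitions. Concatenating the maps $\pm\Sigma T_{w_i}$ along the suspension coordinate gives a map of labelled complexes
\[
F_l(T)\colon\Sigma Z_{l-1}^{[e]}\longrightarrow\Sigma Z_{l-1}^{[e+d]}.
\]
Let $Z_l^{[e]}$ be its mapping cone. The map $F_l(T)$ commutes strictly with every $\Sigma T_w$, so the $T_w$ extend to the cones and the construction can be repeated. Set $Z=Z_b^{[0]}$. This labelled complex depends on neither $k$ nor $\rho$.

\begin{proposition}\label{complex}
If $\mu(a)\notin\widehat X$, then $M(Z)$ is $q_a$-perfect. If $\mu(a)\in\widehat X$ and every block is stable at $a$, then $M(Z)$ is not $q_a$-perfect.
\end{proposition}

\begin{proof}
For a labelled complex $Z'$, let $\mathcal D(Z')$ be the graded $k$-dual of $\Psi(M(Z'))$. This chain complex is covariant in $Z'$, vanishes in low degrees, and is finite-dimensional in each degree. By Lemma \ref{psi} we must decide whether $\mathcal D(Z)$ is acyclic.

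Consider block $j$ alone. The sum $\bigoplus_e\mathcal D(L^{[e]})$ is a complex of free graded $k[t,t']$-modules. Its generators in degree $0$ come from $v_0$. Its generators in degree $1$ come from the cells of $L^{[1]}$ other than $*$, $v_0$ and $v_7$. Let $\mathcal E_j$ be the associated complex on $\PP^1$. Its terms are sums of copies of $\cO$ and $\cO(-1)$, and $\Gamma(\mathcal E_j(e))=\mathcal D(L^{[e]})$ for $e\ge0$.

We claim that if block $j$ is stable, then the fiber of $\mathcal E_j$ at $[\tau:\tau']$ fails to be acyclic exactly when $[\tau:\tau']=[P_j:P_j']$. Put $N_0=R_{v_0}$, and let $N_i$ be the kernel of the surjection $R_{v_i}\to R_{s_i}$ for $1\le i\le6$. After cancelling the terms $R_{s_i}$, the fiber is quasi-isomorphic to the dual of $\Psi$ of the two-term complex
\[
\bigoplus_{i=0}^6N_i\longrightarrow\bigoplus_{i=0}^6R_{r_i},\qquad(y_i)\longmapsto(y_1-\tau'y_0,\ y_2-y_1,\ \dots,\ y_6-y_5,\ \tau y_0-y_6).
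\]
The maps here run through \eqref{zigzag} simultaneously on all hexagons of the first half, and then on all hexagons of the second half.

Suppose $P_j'\ne0$. By Lemma \ref{monodromy} and the K\"unneth formula, all maps $\mathcal H(N_{i+1})\to\mathcal H(R_{r_i})$ are isomorphisms, where $N_7=N_0$. Eliminating $y_1,\dots,y_6$ shows that the fiber is acyclic if and only if $\tau-\tau'\Xi$ is bijective on $\mathcal H(N_0)\ne0$. Here $\Xi$ is the tensor product of the transports for the hexagons in the block. Its only eigenvalue is $P_j/P_j'$, which proves the claim in this case. If $P_j\neq0$, eliminate in the opposite direction and use Lemma \ref{monodromy}(2).

On $(\PP^1)^m$ put
\[
\mathcal F=(\mathcal E_1\boxtimes\dots\boxtimes\mathcal E_m)\otimes\bigotimes_{l=1}^b\bigl[\cO\xrightarrow{F_l}\cO(d,\dots,d)\bigr].
\]
The functor $\mathcal D$ takes smash products to tensor products and mapping cones to mapping cones, and it takes $F_l(T)$ to multiplication by $F_l$. Hence $\mathcal D(Z)\cong\Gamma(\mathcal F)$ up to a shift. Each term of $\mathcal F$ is a finite sum of line bundles $\cO(e_1,\dots,e_m)$ with all $e_j\ge-1$. These have no higher cohomology, so $\mathcal D(Z)$ computes the hypercohomology of $\mathcal F$.

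Since $\mathcal F$ is a complex of vector bundles vanishing in low degrees, its stalk at a point is acyclic if and only if its fiber is. The fiber at $\xi=(\xi_1,\dots,\xi_m)$ is acyclic if and only if $\xi\notin X$ or some $\mathcal E_j$ has acyclic fiber at $\xi_j$.

If $\mu(a)\notin\widehat X$, then for each $\xi\in X$ there is a stable block $j$ with $\xi_j\ne[P_j:P_j']$. So $\mathcal F$ is acyclic, and so is $\mathcal D(Z)$. If all blocks are stable and $\mu(a)\in\widehat X$, then exactly one fiber is not acyclic. The homology sheaves of $\mathcal F$ are then supported at one point and are not all zero, so the hypercohomology is nonzero.
\end{proof}

\subsection*{From the complex to a cyclic module}
Choose $(K,K_0)$ for $Z$ by Lemma \ref{triangulate}, and let $Y$ be the vertex set of $K$. It does not depend on $\rho$, so we may assume from now on that
\[
\rho\ge2|Y|+4 .
\]
In block $j$, choose a hexagon $h_j$ in the first half and a hexagon $h_j'$ in the second, and call these two \emph{reserved}. Let $U_j$ be the simplicial complex on their twelve variables with
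\[
k[U_j]=(A_{h_j}\otimes A_{h_j'})/\fb_{h_j}\fb_{h_j'} .
\]

\begin{lemma}\label{negligible}
Suppose block $j$ is stable at $a$. Let $N$ be a module over the tensor product of all the rings $A_h$. If $N$ has a tensor factor $k[U_j]$, or a tensor factor $k[\Theta_h]$ with $h$ in block $j$, then $N$ is $q_a$-perfect.
\end{lemma}

\begin{proof}
Stability gives $a_{h,2}\ne0$ or $a_{h,5}\ne0$ for every $h$ in the block. So the case of $k[\Theta_h]$ follows from \eqref{theta} and Lemma \ref{rules}(4). The ring $k[U_j]$ has a filtration with quotients $k[\Theta_{h_j}]\otimes A_{h_j'}$ and $\fb_{h_j}\otimes k[\Theta_{h_j'}]$, which gives the other case.
\end{proof}

\begin{proposition}\label{cyclic}
There is a square-free monomial ideal $J\subseteq\m^2$, independent of $k$, with the following properties.
\begin{enumerate}
\item $J$ contains every $x_{h,i}x_{h,i+1}$ and every $\fb_{h_j}\fb_{h_j'}$. It contains $x_{h,1}x_{h,3}$ whenever $h$ is not reserved.
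\item If some block is stable at $a$, then $Q/J$ is $q_a$-perfect if and only if $M(Z)$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: assigning hexagons to vertices.} Let $\widetilde K$ be the simplicial complex on $Y\times\{1,\dots,m\}$ whose faces are the sets that project to faces of $K$. Define $\widetilde K_0$ likewise, and pull back the labels. The projection is a homotopy equivalence over every subcomplex of $K$, so $M(\widetilde K,\widetilde K_0)$ is quasi-isomorphic to $M(Z)$.

Identify each vertex $(y,j)$ of $\widetilde K$ with a hexagon of block $j$ that is not reserved and that rests at $\pi(y)$. By (R1) and the bound on $\rho$, we can use distinct hexagons for distinct vertices. Also by (R1), the hexagon $(y,j)$ rests at the label of every face containing it.

For $G\in\widetilde K\smallsetminus\widetilde K_0$ put $\Delta_G=\Delta_{\pi(G)}$. For $G\in\widetilde K_0$, let $\Delta_G$ be the join of $U_1,\dots,U_m$ with one factor for each unreserved hexagon $h$. That factor is $\Pi_h$ if $G\ne\emptyset$ and $h$ rests at $\pi(G)$, and it is $\Omega_h$ otherwise.

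At every label one of $h_j,h_j'$ rests, so the restriction of $\Delta_p$ to these two hexagons lies in $U_j$. Together with (R1) and (R2), this gives:
\begin{enumerate}
\item[(a)] $\Delta_G\supseteq\Delta_{G'}$ whenever $G\subseteq G'$;
\item[(b)] if $h\in G$, then $\Pi_h$ is a join factor of $\Delta_G$;
\item[(c)] if $h$ is a vertex of $\widetilde K$, then no face of any $\Delta_G$ contains $\{x_{h,2},x_{h,5}\}$.
\end{enumerate}

For $H\subseteq G\in\widetilde K$, obtain $\Delta_{H,G}$ from $\Delta_G$ by replacing the join factor $\Pi_h$ with $\Theta_h$ for each $h\in H$. Let $\Delta$ be the union of all the $\Delta_{H,G}$, and let $J$ be its Stanley--Reisner ideal. Every variable is a vertex of $\Delta_\emptyset$, so $J\subseteq\m^2$. The monomials in (1) vanish in every $k[\Delta_{H,G}]$, so (1) holds.

\emph{Step 2: a cubical resolution.} We use the standard cubical subdivision of the cone over $\widetilde K$; see \cite{BP}. It has a cube for each pair $H\subseteq G\in\widetilde K$, namely
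\[
[H,G]=\{\xi\in[0,1]^{Y\times\{1,\dots,m\}}:\xi_h=1\text{ for }h\in H,\ \xi_h=0\text{ for }h\notin G\}.
\]
The facets of $[H,G]$ are $[H\cup h,G]$ and $[H,G\smallsetminus h]$ for $h\in G\smallsetminus H$. By (a) and (b), the complexes attached to these facets contain $\Delta_{H,G}$. So the cellular coboundary makes
\[
\mathcal C=\bigoplus_{H\subseteq G}k[\Delta_{H,G}]
\]
a complex of $Q$-modules, with an augmentation $k[\Delta]\to\mathcal C$.

This augmentation is a quasi-isomorphism. To see this, fix a face $F\in\Delta$, and let $H_F$ be the set of vertices $h$ of $\widetilde K$ with $\{x_{h,2},x_{h,5}\}\subseteq F$. In a multidegree with support $F$, the complex $\mathcal C$ is the cochain complex of the union of the cubes $[H,G]$ with $F\in\Delta_{H,G}$. For such a cube, (c) gives $H_F\subseteq H$. Since $25$ is the only face of $\Theta$ outside $\Pi$, we also have $F\in\Delta_{H_F,G}$. So the union is a nonempty union of cubes $[H_F,G]$. These share the vertex $[H_F,H_F]$, so the union is contractible. In all other multidegrees both sides vanish.

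\emph{Step 3: discarding terms.} Suppose block $j$ is stable at $a$. Filter $\mathcal C$ by $|H|$. The subquotients are direct sums of the complexes
\[
\mathcal C_H=\bigoplus_{G\supseteq H}k[\Delta_{H,G}],
\]
with the simplicial coboundary in $G$.

We show that $\mathcal C_H$ is $q_a$-perfect for $H\ne\emptyset$. If $H$ contains a hexagon of block $j$, then every term is $q_a$-perfect by Lemma \ref{negligible}. Otherwise choose $(y,j')\in H$ and put $h=(y,j)\notin H$. For a face $G\supseteq H$ with $h\notin G$, the set $G\cup h$ is a face with the same projection to $K$. Hence $\Delta_{H,G\cup h}=\Delta_{H,G}$. Thus $\mathcal C_H$ is the cone of an isomorphism, and is acyclic.

Finally, $\mathcal C_\emptyset$ contains a shift of $M(\widetilde K,\widetilde K_0)$ as a subcomplex. The terms of the quotient are the rings $k[\Delta_G]$ with $G\in\widetilde K_0$. Each has the tensor factor $k[U_j]$, so is $q_a$-perfect. Now (2) follows from Lemma \ref{rules}(1).
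\end{proof}

\subsection*{From the cyclic module to a ring}

\begin{proof}[Proof of Theorem \ref{realize}]
Choose a third hexagon $h_j''$ in each block, and put
\[
I_0=(x_{h,i}x_{h,i+1}:\text{all }h,i)+\sum_{j=1}^m\fb_{h_j}\fb_{h_j'}\fb_{h_j''}\subseteq J,\qquad I=I_0+uJ\subseteq Q[u].
\]
Let $\f$ list the minimal generators of $I$, beginning with the $6m\rho$ quadrics $x_{h,i}x_{h,i+1}$. A point of $\A^n$ has the form $(a,a',c)$. Here $a$ gives the coefficients of these quadrics, $a'$ those of the cubic generators of $I_0$, and $c$ those of the generators divisible by $u$. Let $g$ be the combination of the generators of $I_0$ with coefficients $(a,a')$.

Suppose some block $j$ is stable at $a$. Filter $Q/I_0$ by the ideals
\[
\fb_{h_j}\supseteq\fb_{h_j}\fb_{h_j'}\supseteq\fb_{h_j}\fb_{h_j'}\fb_{h_j''}=0 .
\]
Each of the three subquotients $N$ has a tensor factor $k[\Theta_h]$, with $h$ one of $h_j,h_j',h_j''$. The cubics of block $j$ lie in $\m\ann N$, and the other cubics do not involve the variables of block $j$. By \eqref{theta} and Lemma \ref{rules}(4), each $N$ is $g$-perfect. Hence $Q/I_0$ is $g$-perfect.

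By Lemma \ref{union}, the point $(a,a',c)$ therefore lies in $\V_{\f}$ if and only if $Q/J$ is not $g$-perfect. Proposition \ref{cyclic}(1) gives $g-q_a\in\m J$, so we may replace $g$ by $q_a$. By Proposition \ref{cyclic}(2),
\[
(a,a',c)\in\V_{\f}\iff M(Z)\text{ is not $q_a$-perfect.}
\]

If no block is stable at $a$, then $\mu(a)=0\in\widehat X$, since $X\ne\emptyset$. Let $\widehat X^\circ$ be the subset of $\widehat X$ on which all $m$ pairs of coordinates are nonzero. Proposition \ref{complex} now gives
\[
\mu^{-1}(\widehat X^\circ)\subseteq\V_{\f}\subseteq\mu^{-1}(\widehat X).
\]
The set $\widehat X^\circ$ is dense in $\widehat X$. The map $\mu$ is flat, hence open, so $\mu^{-1}(\widehat X^\circ)$ is dense in $\mu^{-1}(\widehat X)$. Since $\V_{\f}$ is closed, it equals $\mu^{-1}(\widehat X)$.

It remains to check that the GCD graph is connected. By Proposition \ref{cyclic}(1), the list $\f$ contains $ux_{h,1}x_{h,3}$ for each unreserved $h$, and $ux_{h_j,1}x_{h_j',1}$ for each $j$. So the six quadrics of each hexagon are connected to the clique of generators divisible by $u$. Each cubic generator of $I_0$ shares a variable with one of the quadrics.
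\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A closed subvariety defined over the prime field is cut out by integer forms of a common multidegree $(d,\dots,d)$. So (1) implies (3) by Theorem \ref{realize}, and (3) clearly implies (2).

Assume (2). For each $j$ keep one variable dividing $P_j$, or one dividing $P_j'$, and set all other coordinates equal to $1$. The resulting $2^m$ slices of $\V_{\f}$ are the intersections of $X$ with the standard affine charts of $(\PP^1)^m$. Since $\V_{\f}$ is defined over the prime field, so is $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
For (1), apply Theorem \ref{A} to the closure in $(\PP^1)^m$ and take the slice just described.

For (2), choose a birational model $X_0$ that is closed in $\mathbb G_m^m$, and let $X$ be its closure in $(\PP^1)^m$. The part of $\widehat X$ with all coordinates nonzero is dense in $\widehat X$, so its preimage under the open map $\mu$ is dense in $\V_{\f}$. That preimage is isomorphic to $X_0\times\mathbb G_m^{6m\rho-m}\times\A^{n-6m\rho}$.

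For (3), apply Theorem \ref{realize} with $m=1$ and the single form $Nt_1$. Then $\V_{\f}=V(NP_1)$.
\end{proof}

We finish the section by showing that monomials of degree one or two cannot take the place of $P_j$ and $P_j'$.

\begin{proposition}\label{sharp}
Let $X\subset\PP^1$ be a finite set containing a point other than $0$ and $\infty$. For no $n$ is either of the sets
\[
\{a\in\A^n:(a_1,a_2)\in\widehat X\},\qquad\{a\in\A^n:(a_1a_2,a_3a_4)\in\widehat X\}
\]
the support variety of a monomial ideal.
\end{proposition}

\begin{proof}
Rescaling the variables of $Q$ by $\lambda\in(k^\times)^r$ preserves a monomial ideal. So $\V_{\f}$ is invariant under $a_i\mapsto f_i(\lambda)a_i$. If $\V_{\f}$ were the first set, the character $f_1/f_2$ would have finite image. It would then be trivial, which is absurd.

If $\V_{\f}$ were the second set, the same argument would give $f_1f_2=f_3f_4$. No generator divides another, so each of $f_1,f_2$ has a common factor with each of $f_3,f_4$. Take $a=(a_1,a_2,a_3,a_4,0,\dots,0)$ with $a_1a_2a_3a_4\neq0$. Then $z=a_1v_{\{1\}}+a_2v_{\{2\}}$ is in the kernel of $\T(a)$. The component of any element of the image along the vectors $v_{\{i\}}$ is a multiple of $\sum_ia_iv_{\{i\}}$, so $z$ is not in the image. Thus all such $a$ lie in $\V_{\f}$, contradicting the finiteness of $X$.
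\end{proof}

\section{Some Families of Support Varieties}\label{families}

For $S\subseteq\{1,\dots,m\}$, let $\A^S\subseteq\A^m$ be the subspace on which the coordinates outside $S$ vanish. The following is Theorem \ref{C}, with the ideal made explicit.

\begin{theorem}\label{arrangement}
Let $S_1,\dots,S_p$ be nonempty subsets of $\{1,\dots,m\}$, and put $x_S=\prod_{i\in S}x_i$. The ideal generated by
\[
x_iy_i\quad(1\le i\le m),\qquad u_lx_{S_l}\quad(1\le l\le p),\qquad u_lu_{l'}\quad(1\le l<l'\le p)
\]
has support variety $(\A^{S_1}\cup\dots\cup\A^{S_p})\times\A^{p(p+1)/2}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{union} to $I=(x_1y_1,\dots,x_my_m)$ and $J_l=I+(x_{S_l})$. Let $0\ne a\in\A^m$. Then $Q/I$ is $f_a$-perfect by Lemma \ref{rules}(4). Hence $Q/J_l$ is $f_a$-perfect if and only if the module
\[
J_l/I\cong\bigotimes_{i\in S_l}k[x_i]\otimes\bigotimes_{i\notin S_l}k[x_i,y_i]/(x_iy_i)
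\]
is. This module is $f_a$-perfect if $a_i\ne0$ for some $i\notin S_l$. Otherwise $f_a\in\m\ann(J_l/I)$, and it is not. So the two varieties agree where $a\ne0$. The locus $a=0$ lies in the closure of that part, hence in both.
\end{proof}

In \cite[Question 6.3]{FFK} it is asked whether, for a connected GCD graph, $\V_{\f}$ has codimension at most $n/2$ and at most $(n-3)/2$ irreducible components. Both bounds fail by a wide margin.

\begin{corollary}
Among monomial ideals with connected GCD graph:
\begin{enumerate}
\item the ratio $(\operatorname{codim}\V_{\f})/n$ can be arbitrarily close to $1$;
\item for every $r\ge1$ there is one with $7r$ generators whose support variety has at least $2^r-1$ irreducible components.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{arrangement} to a partition of $\{1,\dots,ps\}$ into $p\ge2$ sets of size $s$. The GCD graph is connected, $n=ps+p(p+1)/2$, and the codimension is $(p-1)s$. Let $s$ and then $p$ tend to infinity.

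For (2), let $I=(\f)$ be the sum of $r$ copies of $(x_1x_2,x_2x_3,x_3x_4,x_4x_5,x_5x_6)$ on disjoint sets of variables. One copy has support variety $V(\chi_1\chi_5)$ by \cite[Theorem 6.16]{BGP}. By Lemma \ref{rules}(3), $\V_{\f}$ is the product of $r$ such varieties, and so has $2^r$ components.

Let $J$ be the sum of the corresponding copies of $(x_2,x_4,x_5x_6)$. Then $Q/J$ fails to be $f_a$-perfect exactly when $a_5=0$ in every copy, and this locus is one of the components of $\V_{\f}$. The ideal $I+uJ$ has $7r$ generators and a connected GCD graph. By Lemma \ref{union}, its support variety lies in $\V_{\f}\times\A^{2r}$ and contains a dense subset of each of the other $2^r-1$ components of that product. Being closed, it contains those components.
\end{proof}

\section{Open Questions}

The results above leave three natural problems.

\begin{question}
What is the least $n$ for which the support variety of a monomial ideal can depend on the characteristic, or can have a component that is not rational? By \cite[Theorem A]{FFK}, no component fails to be rational for $n\le6$.
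\end{question}

\begin{question}
For which cones $X\subseteq\A^m$ is some $X\times\A^N$ the support variety of a monomial ideal, with no substitution? Theorems \ref{A} and \ref{C} give two large classes, and Proposition \ref{sharp} gives obstructions.
\end{question}

\begin{question}
Can the ideals in Theorem \ref{A} be chosen to be edge ideals of graphs?
\end{question}

\end{document}
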